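\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\E{\mathcal E}
\def\eb{\varepsilon}

\begin{document}
\title[Strongly damped wave equation]{Critical exponents for a strongly damped wave equation with fast growing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite energy solutions of the 3D strongly damped wave equation are studied in the presence of a damping coefficient $f(u)\sim|u|^p$, which may change sign, and an interaction function with $g'(u)\sim|u|^q$. Kalantarov and Zelik proved well-posedness and dissipativity for strong solutions and left open what happens in the energy space. We determine the exact range of exponents for both properties. Energy solutions are unique unless $\frac23(q+2)<p<q$, and for every pair of exponents in this gap there are nonlinearities and initial data with a continuum of solutions. The dissipative estimate in the energy space holds if and only if $p\le\max\{q,4\}$.
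\end{abstract}
\maketitle

\section{Introduction}\label{s0}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, $\gamma>0$ and $h\in L^2(\Omega)$. This paper deals with the problem
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+f(u)\Dt u-\gamma\Delta\Dt u-\Delta u+g(u)=h,\quad u\big|_{\partial\Omega}=0,\\
\xi_u\big|_{t=0}=(u_0,u_1),\qquad \xi_u:=(u,\Dt u).
\end{cases}
\end{equation}
The nonlinearities $f,g\in C^1(\R)$ are subject to
\begin{equation}\label{fg}
\alpha|u|^p\le f(u)\le C|u|^p,\qquad \alpha|u|^q\le g'(u)\le C|u|^q\qquad\text{for large }|u|,
\end{equation}
where $\alpha>0$, $p,q\ge0$ and $p+q>0$. For $p,q>0$ these are exactly the hypotheses of \cite{KZ15}. If one exponent vanishes, \eqref{fg} also fixes a sign at infinity, which is used in the proofs of \cite{KZ15} as well. We write $F,G$ for the primitives of $f,g$ vanishing at zero. The energy space and the space of strong solutions are
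$$
\E:=[H^1_0(\Omega)\cap L^{q+2}(\Omega)]\times L^2(\Omega),\qquad
\E_1:=[H^2(\Omega)\cap H^1_0(\Omega)]\times H^1_0(\Omega).
$$

For $f\equiv0$, strong solutions go back to Webb \cite{We}, and the theory in $\E$ for $q\le4$ can be found in \cite{CC,PS}. It was then shown in \cite{KZ09} that this equation is well-posed and dissipative in $\E$ for every $q$, so it has no critical exponent. With both nonlinearities present, the best result in $\E$ known to us is due to Khanmamedov \cite{Kh}, who treats $p,q\le4$ and $f\ge0$. For the equation without strong damping, see \cite{PZ} and the recent paper \cite{LMZ}, which also stay within $p,q\le4$.

Kalantarov and Zelik removed the restrictions on the growth and on the sign for strong solutions. We will use their result \cite[Theorem 1.1 and Section 2]{KZ15} in the following form. For all $p,q$ and all data in $\E_1$, problem \eqref{eq} has a unique solution $\xi_u\in C(\R_+,\E_1)$. It satisfies $\Dt u\in L^2_{loc}(\R_+,H^2)$ and, on bounded subsets of $\E_1$, it depends continuously on the data in the norm of $H^1_0\times L^2$. They also proved a dissipative estimate in $\E_1$, and raised two questions. Are there critical growth exponents for energy solutions? Does the dissipative estimate hold in $\E$ when $f$ changes sign? Our aim is to answer both.

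\begin{definition}
A function $u$ is an \emph{energy solution} if it satisfies \eqref{eq} in the sense of distributions and, for every $T>0$,
$$
\xi_u\in L^\infty(0,T;\E),\quad u\in L^\infty(0,T;L^{p+2}),\quad \nabla\Dt u,\ |u|^{p/2}\Dt u\in L^2((0,T)\times\Omega).
$$
It is \emph{approximable} if it is a limit in $C_{loc}(\R_+,L^2)$ of strong solutions $u^n$ such that $\xi_{u^n}(0)\to\xi_u(0)$ in $\E$ and $u^n(0)$ is bounded in $L^{p+2}$.
\end{definition}

For an energy solution, $f(u)\Dt u=\Dt F(u)\in L^2(0,T;L^1)$ and $\xi_u$ is weakly continuous in $\E$, so the initial condition makes sense. The conditions involving $L^{p+2}$ are automatic if $p\le\max\{q,4\}$. For larger $p$ they serve to give a meaning to the damping term.

\begin{theorem}\label{main}
Let \eqref{fg} hold, and let $(u_0,u_1)\in\E$ with $u_0\in L^{p+2}(\Omega)$.

1. Problem \eqref{eq} has a global approximable energy solution.

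2. If $p\ge q$ or $p\le\frac23(q+2)$, this is the only energy solution.

3. If $p\le\max\{q,4\}$, every approximable energy solution satisfies
\begin{equation}\label{dis}
\|\xi_u(t)\|_{\E}\le Q(\|\xi_u(0)\|_{\E})e^{-t}+Q(\|h\|_{L^2}),
\end{equation}
where the monotone function $Q$ is independent of $u$ and $t$.
\end{theorem}

Neither restriction on the exponents can be relaxed.

\begin{theorem}\label{sharp}
1. Let $\frac23(q+2)<p<q$, let $\Omega$ be the unit ball, $\gamma=1$ and $h=0$. There are $f,g$ satisfying \eqref{fg}, with $f\ge0$ and $g'\ge0$, and radial data in $\E$ for which \eqref{eq} has a continuum of approximable energy solutions.

2. Let $p>\max\{q,4\}$. Then, for any $\Omega,\gamma,h$ and any $f,g$ satisfying \eqref{fg}, there is no bounded absorbing set in $\E$. In particular, \eqref{dis} fails, even for strong solutions.
\end{theorem}

Thus the two nonlinearities together do produce critical exponents. The pairs $(p,q)$ for which \eqref{fg} guarantees a dissipative semigroup in $\E$ are exactly those with
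$$
p\le\max\{4,\tfrac23(q+2)\}\qquad\text{or}\qquad p=q.
$$
The line $p=q$ contains the FitzHugh--Nagumo system discussed in \cite{KZ15}, for which $f=g'$.

The gap can be predicted by scaling. On a peak of height $M$ and width $\ell=M^{-p/2}$ the two damping terms have the same size. Such a peak evolves on the time scale $M^{p-q}$ and has potential energy $M^{q+2-3p/2}$. Both tend to zero as $M\to\infty$ precisely in the gap. There, infinitely many peaks of finite total energy can act one after another in an arbitrarily short time.

Existence and both statements on dissipativity are proved in Section \ref{s1}, uniqueness in Section \ref{s2}, and non-uniqueness in Section \ref{s3}. We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of $L^2(\Omega)$.

\section{Energy estimates}\label{s1}

Let $f=f_+-f_-$ be the decomposition into positive and negative parts. Strong solutions satisfy
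\begin{equation}\label{en}
\frac{dE}{dt}+D=(f_-(u)\Dt u,\Dt u),
\end{equation}
where
$$
E:=\tfrac12\|\Dt u\|^2+\tfrac12\|\nabla u\|^2+(G(u),1)-(h,u),\qquad D:=\gamma\|\nabla\Dt u\|^2+(f_+(u),|\Dt u|^2).
$$
Put $\Theta(u):=|u|^{p/2}u$. Since $f_-$ is bounded, the Gronwall inequality gives
\begin{equation}\label{basic}
\sup_{t\le T}\|\xi_u(t)\|_\E^2+\int_0^T\big(\|\nabla\Dt u\|^2+\|\Dt\Theta(u)\|^2\big)dt\le C(T,\|\xi_u(0)\|_\E).
\end{equation}

\begin{lemma}\label{comp}
Let $u^n$ be strong solutions such that $\xi_{u^n}(0)\to\xi_0$ in $\E$ and $u^n(0)$ is bounded in $L^{p+2}$. Then a subsequence converges in $C_{loc}(\R_+,L^2)$ to an energy solution $u$ with $\xi_u(0)=\xi_0$, and $\xi_{u^n}(t)\rightharpoonup\xi_u(t)$ in $\E$ for every $t$.
\end{lemma}
\begin{proof}
By \eqref{basic}, $\Theta(u^n)$ is bounded in $H^1(0,T;L^2)$, so $u^n$ is bounded in $L^\infty(0,T;L^{p+2})$. Also by \eqref{basic}, a subsequence converges in $C([0,T],L^2)$. By interpolation, $F(u^n)\to F(u)$ and $g(u^n)\to g(u)$ in $C([0,T],L^1)$. We can therefore pass to the limit in the equation, with the damping written as $\Dt F(u^n)$, and in the bounds \eqref{basic}. Finally, $\Dt^2u^n$ is bounded in $L^2(0,T;H^{-2})$, which gives the weak convergence of $\Dt u^n(t)$ for every $t$.
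\end{proof}

Approximating the data by functions from $C_0^\infty(\Omega)$, we obtain part 1 of Theorem \ref{main}. By the same lemma, it is enough to prove part 3 for strong solutions, with a continuous $Q$.

\begin{proposition}\label{pdis}
If $p\le\max\{q,4\}$, strong solutions satisfy \eqref{dis}.
\end{proposition}
\begin{proof}
We show that the right-hand side of \eqref{en} is a time derivative up to small terms. The function $\psi(u):=\int_0^uf_-(v)\,dv$ is bounded, because $f_-$ has compact support. Let $\lambda_i$ be the Dirichlet eigenvalues of $-\Delta$, let $P_N$ be the projector onto the first $N$ eigenfunctions, and set $\varphi:=P_N\psi(u)$. Then
$$
\|\varphi\|_{W^{1,\infty}}\le C_N,\qquad \|\Dt\varphi\|\le C\|\Dt u\|.
$$
If $p>0$, let $\chi=\chi(u)\in[0,1]$ be a smooth cut-off which equals $1$ for $|u|\le K$, vanishes for $|u|\ge2K$ and satisfies $|\chi'|\le 2/K$. If $p=0$, let $\chi\equiv1$. In both cases $\chi f$ is bounded. We have
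$$
(f_-(u)\Dt u,\Dt u)=(f_-(u)\Dt u,(1-P_N)\Dt u)+(\Dt\varphi,(1-\chi)\Dt u)+(\Dt\varphi,\chi\Dt u).
$$
The first term is at most $C\lambda_{N+1}^{-1/2}D$, and we fix $N$ so that it is at most $D/8$. The second vanishes if $p=0$, and otherwise is at most $CK^{-p/2}D\le D/8$ for large $K$. With $J:=(\chi\varphi,\Dt u)$, equation \eqref{eq} shows that the third equals
$$
\frac{dJ}{dt}-(\chi'\varphi,|\Dt u|^2)+(\gamma\nabla\Dt u+\nabla u,\chi\nabla\varphi+\chi'\varphi\nabla u)+(f(u)\Dt u+g(u)-h,\chi\varphi).
$$
The terms following $dJ/dt$ are bounded by
$$
CK^{-1}(D+\|\nabla u\|^2)+C_K\big(\|\nabla\Dt u\|+\|\nabla u\|+\|g(u)\|_{L^1}+\|h\|\big).
$$
Let $I:=\|\nabla u\|^2+\|u\|_{L^{q+2}}^{q+2}$. Taking $K$ large and using the Young inequality, we get for any $\eb>0$
\begin{equation}\label{EJ}
\frac d{dt}(E-J)+\frac12D\le\eb I+C_\eb(1+\|h\|),\qquad |J|\le C\|\Dt u\|.
\end{equation}

Next, multiplication of \eqref{eq} by $u$ gives
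$$
\frac{dP}{dt}+cI\le\|\Dt u\|^2+C(1+\|h\|^2),\qquad P:=(u,\Dt u)+\frac\gamma2\|\nabla u\|^2+(H(u),1),
$$
where $H(u):=\int_0^uvf(v)\,dv$ satisfies $-C\le H(u)\le C(1+|u|^{p+2})$. Fix a small $\kappa>0$, take $\eb=c\kappa/2$ in \eqref{EJ}, and set $\mathcal L:=E-J+\kappa P$ and $\mathbf e:=\|\Dt u\|^2+I$. With a new $c>0$,
\begin{equation}\label{L}
\frac{d\mathcal L}{dt}+c\,\mathbf e\le C(1+\|h\|^2),\qquad \mathcal L\ge c\,\mathbf e-C(1+\|h\|^2).
\end{equation}
So far $p$ was arbitrary. If $p\le\max\{q,4\}$, then $\|u\|_{L^{p+2}}^{p+2}\le C(1+I)^3$, and hence $\mathcal L\le C(1+\mathbf e)^3+\|h\|^2$. It follows that $d\mathcal L/dt\le-1$ whenever $\mathcal L\ge\mathcal L_*:=C(1+\|h\|^2)^3$, with $C$ large. Therefore
$$
\mathcal L(t)\le\max\{\mathcal L_*,\mathcal L(0)-t\}\le\mathcal L_*+e^{\mathcal L(0)}e^{-t},
$$
and \eqref{dis} follows, since $\|\xi_u\|_\E\le C(1+\mathbf e)$.
\end{proof}

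For larger $p$, high peaks are frozen by the damping.

\begin{proof}[Proof of Theorem \ref{sharp}, part 2]
Let $q_*:=\max\{q+2,6\}$, so that $q_*<p+2$. Fix $x_0\in\Omega$ and $\phi\in C_0^\infty(\R^3)$ equal to $1$ on the unit ball. Given $K,t>0$, take $M$ large, $\ell:=M^{-q_*/3}$, and
$$
u_0(x):=KM\phi((x-x_0)/\ell),\qquad u_1:=0.
$$
Then $\|\xi_u(0)\|_\E\le CK$, and \eqref{basic} gives $\|\Theta(u(t))-\Theta(u_0)\|\le C(K,t)$. So the part of the ball $|x-x_0|<\ell$ on which $u(t)<KM/2$ has measure at most $C(K,t)M^{-p-2}=o(\ell^3)$ as $M\to\infty$. For large $M$ we obtain $\|\xi_u(t)\|_\E\ge c\|u(t)\|_{L^{q_*}}\ge c'K$, with $c'>0$ independent of $K$ and $t$. Since $K$ and $t$ are arbitrary, no bounded set is absorbing.
\end{proof}

\section{Uniqueness}\label{s2}

In this section we prove part 2 of Theorem \ref{main}. Let $u,\bar u$ be energy solutions with the same data, $w:=u-\bar u$ and $\rho:=1+|u|+|\bar u|$. Let $A=-\Delta$ with Dirichlet conditions. Then
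\begin{equation}\label{dif}
\Dt(\Dt w+\gamma Aw+aw)+Aw+bw=0,
\end{equation}
where $a:=\int_0^1f(\bar u+\theta w)\,d\theta$ and $b:=\int_0^1g'(\bar u+\theta w)\,d\theta$ satisfy
\begin{equation}\label{ab}
c\rho^p-C\le a\le C\rho^p,\qquad c\rho^q-C\le b\le C\rho^q.
\end{equation}
For $p\ge q$ we estimate in $L^1$ a variant of the function $v$ introduced in \cite{KZ15}.

\begin{proposition}
If $p\ge q$, then $w\equiv0$.
\end{proposition}
\begin{proof}
Set
\begin{equation}\label{v}
v:=\Dt w+\gamma Aw+(a-\gamma^{-1})w.
\end{equation}
By \eqref{dif}, $\Dt v+\gamma^{-1}v=(\gamma^{-1}a-\gamma^{-2}-b)w$ in distributions, and $v(0)=0$. As $q\le p$, this gives
$$
\|v(t)\|_{L^1}\le C\int_0^t\|\rho^pw\|_{L^1}\,ds<\infty.
$$
In particular, $Aw(t)\in L^1$ for almost all $t$. Since $w(t)\in H^1_0$, testing with truncations of $w$ gives $(Aw,\operatorname{sgn}w)\ge0$, as in \cite{BS}. Multiplying \eqref{v} by $\operatorname{sgn}w$, we obtain
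$$
\frac d{dt}\|w\|_{L^1}+c\|\rho^pw\|_{L^1}\le C\|w\|_{L^1}+C\int_0^t\|\rho^pw\|_{L^1}\,ds.
$$
It remains to apply the Gronwall inequality to $\|w(t)\|_{L^1}+c\int_0^t\|\rho^pw\|_{L^1}ds$.
\end{proof}

In the other range we work one derivative below the energy level, as in \cite{KZ09}, and control the damping by parabolic maximal regularity.

\begin{proposition}
If $p\le\frac23(q+2)$, then $w\equiv0$.
\end{proposition}
\begin{proof}
By weak continuity, it suffices to prove that $w=0$ on some interval $[0,T]$ with $0<T\le1$. Since $f(u)\in L^\infty(0,T;L^{3/2})$, we have $f(u)\Dt u\in L^2(0,T;L^{6/5})$, and likewise for $\bar u$. Integration in time gives $aw=F(u)-F(\bar u)\in C([0,T],L^{6/5})$. Hence $\varphi:=A^{-1}(\Dt w+aw)$ belongs to $L^\infty(0,T;H^1_0)$, and by \eqref{dif}
$$
\Dt\varphi+\gamma A\varphi=(\gamma a-1)w-A^{-1}(bw),\qquad\varphi(0)=0.
$$
Let $q_*=\max\{q+2,6\}$ and $\frac1m=\frac23+\frac1{q_*}$, so that $\frac65\le m<\frac32$ and $W^{2,m}\subset L^{q_*}$. For the first term on the right we use maximal regularity \cite{HP}: the heat equation with zero data maps $L^2(0,t;L^m)$ to $L^2(0,t;W^{2,m})$, uniformly for $t\le1$. For the second we use $A^{-1}:L^1\to L^2$ and $\|e^{-\gamma tA}\|_{L^2\to L^\infty}\le Ct^{-3/4}$. This yields
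$$
\|\varphi\|_{L^2(0,t;L^{q_*})}\le C\|\rho^pw\|_{L^2(0,t;L^m)}+Ct^{1/4}\|\rho^qw\|_{L^2(0,t;L^1)}.
$$
Our assumption implies $p-\frac q2\le1+\frac{q_*}6$. So, by the H\"older inequality, for any $R\geq1$,
$$
\|\rho^pw\|_{L^m}\le C_R\|w\|+\|\rho1_{\rho>R}\|_{L^{q_*}}^{1+q_*/6}\|\rho^{q/2}w\|,\qquad
\|\rho^qw\|_{L^1}\le C\|\rho^{q/2}w\|.
$$
Put $B(t):=\|\rho^{q/2}w\|_{L^2(0,t;L^2)}<\infty$ and $\delta:=\sup_{t\le T}\|\rho1_{\rho>R}\|_{L^{q_*}}^{1+q_*/6}$. Then
\begin{equation}\label{phi}
\|\varphi\|_{L^2(0,t;L^{q_*})}\le C(\delta+T^{1/4})B(t)+C_R\|w\|_{L^2(0,t;L^2)}.
\end{equation}

In particular, $\psi:=\varphi+\gamma w$ belongs to $L^2(0,T;H^1_0\cap L^{q+2})$. Equation \eqref{dif} reads $\Dt A\psi=-Aw-bw$, with the right-hand side in the dual space, and $\psi(0)=0$. After mollification in time we may test it with $\psi$, which gives
$$
\frac12\|\nabla\psi(t)\|^2+\frac12\|w(t)\|^2+\int_0^t\big(\gamma\|\nabla w\|^2+(aw,w)+\gamma(bw,w)\big)ds=-\int_0^t(bw,\varphi)\,ds.
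$$
Since $|(bw,\varphi)|\le C\|\rho^{q/2}w\|\,\|\varphi\|_{L^{q+2}}$, estimates \eqref{ab} and \eqref{phi} imply
$$
\|w(t)\|^2+cB(t)^2\le C(\delta+T^{1/4})B(t)^2+C_R\int_0^t\|w\|^2ds,
$$
with $c,C$ independent of $R$ and $T$. So $w=0$ on $[0,T]$ provided that $\delta$ and $T$ are small. This can be achieved with $R$ large and $T$ small once we know that
\begin{equation}\label{rc}
u(t)\to u_0\quad\text{and}\quad\bar u(t)\to u_0\quad\text{in }L^{q_*}\text{ as }t\to0.
\end{equation}

To check \eqref{rc}, regard $u$ as a solution of \eqref{eq} with zero damping coefficient and the fixed force $h-f(u)\Dt u\in L^2(0,T;H^{-1})$. For this problem $a=0$ and the term $\delta$ is absent, so the argument above proves uniqueness. Hence $u$ coincides with the solution given by the Galerkin method, whose energy inequality yields $\limsup_{t\to0}E(t)\le E(0)$. Together with the weak continuity of $\xi_u$ and the inequality
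$$
G(u)-G(u_0)-g(u_0)(u-u_0)\ge c|u-u_0|^{q+2}-C|u-u_0|^2,
$$
this shows that $u(t)\to u_0$ in $H^1_0\cap L^{q+2}\subset L^{q_*}$. The same applies to $\bar u$.
\end{proof}

\section{Non-uniqueness}\label{s3}

In this section we prove part 1 of Theorem \ref{sharp}. So $\Omega$ is the unit ball, $\gamma=1$, $h=0$ and $\frac23(q+2)<p<q$. In particular, $4<p<q<2p$.

At small scales, \eqref{eq} is close to $\Dt(-\Delta u+F(u))+g(u)=0$. For abstract equations of this form, monotonicity of both operators is known not to imply uniqueness \cite{DS}. Our strategy is to turn an instability in self-similar variables into non-uniqueness, an idea familiar from fluid dynamics \cite{JS,ABC}. We first build a linear amplifier, then place rescaled copies of it in the nonlinear equation, and finish with a shooting argument.

Fix $\lambda>1$ so close to $1$ that $L:=\lambda^{p/2}$ and $S:=\lambda^{q-p}$ satisfy $SL/\lambda<3/2$. Let $\mathcal H$ be the space of radial functions in $\dot H^1(\R^3)$, and let
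$$
\Psi(z):=\tfrac12(3-|z|^2)\ \text{ for }|z|\le1,\qquad\Psi(z):=|z|^{-1}\ \text{ for }|z|\ge1.
$$
The amplifier copies a charge by electrostatic induction, in the manner of Bennet's doubler \cite{Be}.

\begin{lemma}\label{amp}
There are disjoint shells $K_j=\{r_j\le|z|\le r_j'\}\subset\{1<|z|<L\}$ and non-negative functions $a_j,b_j\in C_0^\infty(1,S)$, $j=1,2,3$, with the following property. Put $a=\sum a_j(s)1_{K_j}$ and $b=\sum b_j(s)1_{K_j}$. Then the solution $W_*\in C([1,S],\mathcal H)$ of
\begin{equation}\label{model}
\partial_s(-\Delta W+aW)+bW=0
\end{equation}
with $W_*(1)=\Psi$ satisfies $|W_*|\le C\min\{1,|z|^{-1}\}$ and
$$
W_*(S,z)=k/|z|\quad\text{for }|z|\ge L,\quad\text{with }k>3/2.
$$
\end{lemma}
\begin{proof}
In terms of the charge $Y:=-\Delta W+aW$, equation \eqref{model} is the linear ODE $Y'=-b(-\Delta+a)^{-1}Y$ in $\mathcal H^*$, so it is uniquely solvable. The radial function $W_*-\Psi$ is harmonic off the shells, which gives the bound on $W_*$. The number $k$ is the final value of the total charge $\frac1{4\pi}\langle Y,1\rangle$. Initially $Y=Y_0:=-\Delta\Psi$ is a unit charge in the unit ball.

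Consider the following operation. With $b=0$, switch on a coefficient $a$ vanishing on $K_j$; this does not change $Y$. Keeping $a$ fixed, let $b_j$ run through a bump with integral $\tau$. Then switch $a$ off. During the bump, $W$ is multiplied by $e^{-\tau\mathcal T}$, where $\mathcal T=(-\Delta+a)^{-1}1_{K_j}$ is self-adjoint and non-negative with respect to the form $\int(|\nabla W|^2+aW^2)$. As $\tau\to\infty$, $e^{-\tau\mathcal T}$ converges strongly to the orthogonal projector onto $\{W|_{K_j}=0\}$. We call the limit operation \emph{grounding} $K_j$. It changes $Y$ only on $K_j$, and the new charge satisfies $\langle Y,\phi\rangle=0$, where $\phi\in\mathcal H$ minimizes the form subject to $\phi|_{K_j}=1$. The function $\phi$ is constant in the unit ball. If $a=\Lambda$ on some of the other shells, then $\phi\to0$ uniformly on them as $\Lambda\to\infty$.

Order the shells outwards, and take $r_2$ so close to $r_3$ that
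$$
\theta:=\frac{1/r_1'-1/r_2}{1/r_1'-1/r_3}>\frac12.
$$
Let $\sigma_r$ be the uniform unit charge on the sphere $|z|=r$. We perform three operations.

1. Ground $K_2$ with $a=0$. The charge becomes $Y_0-\sigma_{r_2}$.

2. Ground $K_3$ with $a=\Lambda1_{K_1}$. The new $W$ vanishes for $|z|\ge r_3$, so the charge becomes $Y_0-\sigma_{r_2}+\theta_\Lambda\sigma_{r_3}$. Here $\theta_\Lambda=\phi(r_2)-\phi(0)\to\theta$ as $\Lambda\to\infty$.

3. Ground $K_2$ with $a=\Lambda1_{K_1\cup K_3}$. With the corresponding $\phi$, the total charge left on $K_2$ is $-\phi(0)-\theta_\Lambda\phi(r_3)$, which tends to $0$ as $\Lambda\to\infty$.

The final total charge thus tends to $1+\theta>3/2$. Fix a large $\Lambda$. By strong convergence, the total charge still exceeds $3/2$ if the three operations are performed with a large finite $\tau$.
\end{proof}

We now define the nonlinearities. Let
$$
M_n:=\lambda^n,\qquad M_{nj}:=\lambda^{n+j/3},\qquad\ell_n:=M_n^{-p/2}=L^{-n},\qquad t_n:=M_n^{p-q}=S^{-n}.
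$$
The $n$th \emph{cell} is $\{\ell_n<|x|<\ell_{n-1}\}$. It contains the shells $\ell_nK_j$, and $M(x):=|x|^{-2/p}$ is comparable to $M_n$ on it.

Below, $\eb>0$ is small. Constants $C$ may depend on $p,q,\lambda$ and the objects of Lemma \ref{amp}, but not on $\eb$ or on any index. Constants $C_\eb$ may also depend on $\eb$. We choose $n_0=n_0(\eb)$ so large that each of the finitely many quantities of the form $C_\eb\lambda^{-cn}$, $c>0$, met below is less than $\eb^4$ for $n\ge n_0$. In particular, $t_{n_0},\ell_{n_0}<\eb^4$.

Set $f(u):=\eb|u|^p+f_1(u)$ and $g:=g_0+g_1$, where $g_0(u):=\eb|u|^qu$, $g_1(0)=0$ and
\begin{equation}\label{f1}
f_1(u):=\sum_{n>n_0}\sum_{j=1}^3M_n^p\,a_j\Big(\frac1{t_n}\ln\frac{M_{nj}}{|u|}\Big),\qquad
g_1'(u):=\sum_{n>n_0}\sum_{j=1}^3M_n^q\,b_j\Big(\frac1{t_n}\ln\frac{M_{nj}}{|u|}\Big).
\end{equation}
The term $(n,j)$ is supported where $0<M_{nj}-|u|\le Ct_nM_n$, and these sets are disjoint. Hence $f$ is even, $g$ is odd, \eqref{fg} holds, and
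\begin{equation}\label{fb}
0\le f(u)\le C|u|^p,\qquad0\le g'(u)\le C|u|^q,\qquad|g_1(u)|\le C|u|^{p+1}.
\end{equation}

Next we construct an approximate solution which, on most of $\ell_nK_j$, alternates rapidly between values close to $\pm M_{nj}e^{-t}$. By \eqref{f1}, it runs the amplifier in the $n$th cell during the time interval $[t_n,t_{n-1}]$.

Let $X$ be smooth, odd and $2\pi$-periodic, with $0<X\le1$ on $(0,\pi)$, simple zeros at $0$ and $\pi$, and $X=1$ on $[\eb^4,\pi-\eb^4]$. Let $\chi$ be smooth and supported in $\bigcup_j(r_j,r_j')$, with $0\le\chi\le\lambda$ and $\chi=\lambda^{j/3}$ on $[r_j+\eb^4,r_j'-\eb^4]$. Fix $0<\kappa<\frac32p-q-2$, put $\mu_n:=M_n^{-\kappa}$, and define $\delta_n$ by $M_n^q\delta_n^2=\mu_n$. Note that $\delta_n/\ell_n=(\mu_nt_n)^{1/2}$. Let $\mathcal K$ be the inverse of $-\partial_y^2$ on odd $2\pi$-periodic functions, and define $V=V_n(t,\varrho,y)$ and $U_n$ by
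\begin{equation}\label{V}
\Dt V+V=-\eb\mu_n\mathcal K(|V|^qV),\quad V\big|_{t=0}=\chi(\varrho)X(y),\qquad
U_n(t,x):=M_nV_n\Big(t,\frac{|x|}{\ell_n},\frac{|x|}{\delta_n}\Big).
\end{equation}
This is an ODE with a $C^1$ right-hand side in the space of $C^2$ functions of $(\varrho,y)$ that are odd and periodic in $y$. As $\mu_n$ is small for $n>n_0$, the solution exists for $t\le1$, and $V$, $\Dt V$, $\Dt^2V$ are bounded in $C^2$ by $C_\eb$. For each fixed $\varrho$, the Gronwall inequality gives $\sup_y|V|\le2\chi(\varrho)$. Since $|\mathcal K\phi(y)|\le C_\eb|X(y)|\sup|\phi|$, we get $|\Dt V+V|\le C_\eb\mu_n|V(0)|$. Consequently,
\begin{equation}\label{clock}
|U_n(t)-e^{-t}U_n(0)|\le\eb t|U_n(0)|,\qquad|\Dt U_n|\le2|U_n|\le CM_n.
\end{equation}
Moreover, $U_n$ is supported in the shells of the $n$th cell, and
$$
\|U_n\|_{L^{q+2}}^{q+2}+\|\nabla U_n\|^2\le C_\eb\ell_n^3(M_n^{q+2}+M_n^2\delta_n^{-2})\le C_\eb M_n^{q+2-3p/2+\kappa}.
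$$
The exponent is negative, so $\sum_{n>n_0}\xi_{U_n}$ converges in $C([0,1],\E)$. Our initial data will be
\begin{equation}\label{data}
\xi_0:=\sum_{n>n_0}\xi_{U_n}(0).
\end{equation}

Fix $N>n_0$, put $U:=\sum_{n_0<n\le N}U_n$ and write $r=|x|$. From now on, the shells are the sets $\ell_nK_j$ with $n_0<n\le N$. Let $\mathcal P$ be the union of the full periods $\{2\pi i\delta_n\le r\le2\pi(i+1)\delta_n\}\subset\ell_nK_j$ on which $\chi(r/\ell_n)\equiv\lambda^{j/3}$. A point of $\mathcal P$ is \emph{good} if $|X(r/\delta_n)|=1$. The remaining points of the shells form a set $\mathcal B$, whose relative measure in each cell is at most $C\eb^4$.

\begin{lemma}\label{res}
For $t\le1$, the residual $\mathcal R:=\Dt^2U-\Delta(\Dt U+U)+f(U)\Dt U+g(U)$ can be written as $\mathcal R_0+\partial_r\mathcal R_1$, where
$$
|\mathcal R_0|\le C(\eb^2+1_{\mathcal B})M(x)r^{-2},\qquad|\mathcal R_1|\le C\eb^2M(x)r^{-1}.
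$$
\end{lemma}
\begin{proof}
We work in the $n$th cell, where $M(x)r^{-2}\sim M_n\ell_n^{-2}=M_n^{p+1}$. The function $Z:=\Dt V+V$ is $O(C_\eb\mu_n)$ in $C^2$, and $M_n\delta_n^{-2}\partial_y^2Z=g_0(U)$ by \eqref{V}. With $Z_1:=\partial_\varrho Z+Z/\varrho$, the chain rule gives
$$
\Delta(\Dt U+U)-g_0(U)=\frac{2M_n}{\ell_n\delta_n}\partial_yZ_1+O\Big(\frac{C_\eb\mu_nM_n}{\ell_n^2}\Big)
=\partial_r\Big[\frac{2M_n}{\ell_n}Z_1\Big(t,\frac r{\ell_n},\frac r{\delta_n}\Big)\Big]+O\Big(\frac{C_\eb\mu_nM_n}{\ell_n^2}\Big).
$$
This has the required form, and so does $\Dt^2U=O(C_\eb M_n)$. The remaining part $f(U)\Dt U+g_1(U)$ is bounded by $CM_n^{p+1}$. Outside $\mathcal P$ it is supported in $\mathcal B$. On $\mathcal P$ it is an odd periodic function of $r/\delta_n$, so it has zero mean over each period. Its restriction to $\mathcal P$ is therefore the $r$-derivative of a function supported in $\mathcal P$ and bounded by $C(\delta_n/\ell_n)M_n\ell_n^{-1}$.
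\end{proof}

For $|\eta|\le\frac12$, let $u=U+w$ be the strong solution on $t\ge t_N$ determined by
\begin{equation}\label{seed}
w(t_N,x)=\eta\,\eb t_NM_N\big(\Psi(x/\ell_N)-\ell_N\big),\qquad\Dt w(t_N)=0.
\end{equation}
These data belong to $\E_1$, and $u$ is radial by uniqueness. We will propagate the bound
\begin{equation}\label{H}
|w(t,x)|\le\eb tM(x),\qquad x\in\Omega,
\end{equation}
which holds at $t=t_N$. The next lemma shows that it can only be lost near the cell that is active at time $t$. That cell has size $\ell(t):=t^{p/(2(q-p))}$, since $\ell(t_n)=\ell_n$. For $0<R\le1$, put
\begin{gather*}
\beta:=1-\tfrac2p,\qquad\omega(x):=R^{4/p-1}(1+r^2/R^2)^{-\beta/2},\qquad\|\phi\|_R^2:=\int_\Omega\omega|\phi|^2dx,\\
d(y):=\min\{y,1/y\}^\nu,\qquad\nu:=\tfrac1p\min\{2,\,p-4,\,q-p\}.
\end{gather*}

\begin{lemma}\label{loc}
Let \eqref{H} hold on $[t_N,t^*]$, where $t^*\le t_{n_0}$. Then, on this interval,
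\begin{gather}
\int_{t_N}^t\|\nabla\Dt w\|_R^2\,d\tau\le C\eb^2t\big[\eb^2+d(\ell(t)/R)\big],\label{loc1}\\
|w(t,x)|\le C\eb tM(x)\big[\eb^2+d(\ell(t)/|x|)\big]^{1/2}.\label{loc2}
\end{gather}
\end{lemma}
\begin{proof}
The function $w$ solves
\begin{equation}\label{w}
\Dt^2w-\Delta\Dt w-\Delta w+f(u)\Dt w+g_0(u)-g_0(U)=-\Sigma-\mathcal R,
\end{equation}
where $\Sigma:=[f(u)-f(U)]\Dt U+g_1(u)-g_1(U)$. Let $\mathcal A(t)$ be the union of the cells with $t_n/2\le t\le2St_n$. We claim that
\begin{equation}\label{Sig}
|\Sigma|\le C\big(\eb^2+1_{\mathcal B}+\eb1_{\mathcal A(t)}\big)M(x)r^{-2}.
\end{equation}
On $\mathcal B$, and off the shells where $\Sigma=g_1(w)$, this follows from \eqref{fb}, \eqref{clock} and \eqref{H}. At a good point of $\ell_nK_j$, estimates \eqref{clock} and \eqref{H} give
\begin{equation}\label{good}
\ln(M_{nj}/|v|)=t(1+O(\eb))\quad\text{for all $v$ between $U$ and $u$.}
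\end{equation}
So only the term $(n,j)$ of \eqref{f1} can contribute, and it does so only on $\mathcal A(t)$. There $|f_1(u)-f_1(U)|\le C\eb M_n^p$ and $|g_1(u)-g_1(U)|\le CM_n^q|w|\le C\eb M_n^{p+1}$. The part $\eb|u|^p$ of $f$ contributes at most $C\eb^2M_n^{p+1}$. This proves \eqref{Sig}.

Since $0<\beta<1$, the weight satisfies $\Delta\omega\le0$, $|\nabla\omega|\le\omega/r$ and $\operatorname{div}(\omega x/r^2)\ge(1-\beta)\omega/r^2$. The last inequality gives the Hardy inequality $\|\phi/r\|_R\le C\|\nabla\phi\|_R$ on $H^1_0$. The integral of $\omega M^2r^{-2}$ over the $n$th cell, for any $n\ge1$, is at most
\begin{equation}\label{cell}
C(\ell_n/R)^{1-4/p}(1+\ell_n/R)^{-\beta}\le Cd(\ell_n/R).
\end{equation}
Hence its integrals over $\Omega$, $\mathcal B$ and $\mathcal A(t)$ are at most $C$, $C\eb^4$ and $Cd(\ell(t)/R)$ respectively. Using Lemma \ref{res} and \eqref{Sig}, and integrating by parts in the term with $\mathcal R_1$, we get
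$$
|(\Sigma+\mathcal R,\omega\Dt w)|\le C\eb\big[\eb^2+d(\ell(t)/R)\big]^{1/2}\|\nabla\Dt w\|_R.
$$

Let $\Pi:=\int_U^u(g_0(v)-g_0(U))\,dv$, which is comparable to $\eb(|U|+|w|)^qw^2$. Since $|\Dt U|\le2|U|$,
$$
\big|\Dt\Pi-[g_0(u)-g_0(U)]\Dt w\big|=|g_0(u)-g_0(U)-g_0'(U)w|\,|\Dt U|\le C\Pi.
$$
We multiply \eqref{w} by $\omega\Dt w$ and use $f\ge0$ and $\Delta\omega\le0$. For $\mathcal Y:=\frac12\|\Dt w\|_R^2+\|\nabla w\|_R^2+(\Pi,\omega)$ this gives
\begin{equation}\label{Y}
\frac{d\mathcal Y}{dt}+\frac12\|\nabla\Dt w\|_R^2\le C\mathcal Y+C\eb^2\big[\eb^2+d(\ell(t)/R)\big].
\end{equation}

At $t=t_N$ we have $|w|+r|\nabla w|\le C\eb t_NM(x)d(r/\ell_N)$. We also have $|U|+|w|\le C\min\{M(x),M_N\}$, so $\Pi\le Ct_N^{-1}r^{-2}w^2$. Summing over the cells with the help of \eqref{cell} and $d(y_1)d(y_2)\le d(y_1/y_2)$, we find
$$
\|\nabla w(t_N)\|_R^2\le C\eb^2t_N^2d(\ell_N/R),\qquad\mathcal Y(t_N)\le C\eb^2t_Nd(\ell_N/R).
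$$
By the choice of $\nu$, $d(\ell(\tau)/R)\le(t/\tau)^{1/2}d(\ell(t)/R)$ for $\tau\le t$. So integration of \eqref{Y} gives \eqref{loc1}, and then $\|\nabla w(t)\|_R^2\le C\eb^2t^2[\eb^2+d(\ell(t)/R)]$. Finally, for $|x|=R$ the one-dimensional Sobolev inequality yields
$$
|w(t,x)|^2\le\frac CR\int_{R/2<r<R}\big(|\nabla w|^2+r^{-2}w^2\big)\le CR^{-4/p}\|\nabla w(t)\|_R^2,
$$
and \eqref{loc2} follows.
\end{proof}

We measure the signal entering the $n$th cell by
$$
\zeta_n:=\frac{w(t_n,x)}{\eb t_nM_n}\bigg|_{|x|=\ell_n},\qquad n_0\le n\le N,
$$
and put $\Gamma:=k\lambda/(SL)>1$.

\begin{lemma}\label{step}
There is $c_0\in(0,\frac14]$ such that the following holds for all small $\eb$, all $n_0<n\le N$ and all $|\eta|\le\frac12$. If \eqref{H} holds on $[t_N,t_n]$ and $|\zeta_n|\le c_0$, then \eqref{H} holds on $[t_N,t_{n-1}]$ and
\begin{equation}\label{rec}
|\zeta_{n-1}-\Gamma\zeta_n|\le(\Gamma-1)c_0.
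\end{equation}
\end{lemma}
\begin{proof}
We take $c_0:=\min\{\frac14,\frac1{2C_*}\}$, where $C_*$ is the constant in \eqref{Wb} below; it depends only on the amplifier. Suppose that the statement fails along a sequence $\eb\to0$, with $n,N,\eta$ depending on $\eb$. Let $t^*\in[t_n,t_{n-1}]$ be the largest time such that \eqref{H} holds on $[t_N,t^*]$. Passing to a subsequence, we may assume that
$$
\zeta_n\to\zeta,\qquad t^*/t_n\to s^*\in[1,S],\qquad N-n\to i_0\in\{0,1,\dots,\infty\},
$$
and that $\eta$ converges. Put $s_0:=S^{-i_0}$ and
$$
W_\eb(s,z):=\frac{w(t_ns,\ell_nz)}{\eb t_nM_n},\qquad t_N/t_n\le s\le t^*/t_n,
$$
and extend $W_\eb$ to $s\in[0,S]$ by its values at the end points. By \eqref{H} and \eqref{loc1} with $R=\ell_n$, these radial functions are bounded in $H^1(0,S;H^1_{loc}(\R^3\setminus\{0\}))$. So a subsequence converges locally uniformly on $[0,S]\times(\R^3\setminus\{0\})$. The limit $W$ satisfies $|W|\le s|z|^{-2/p}$ for $s_0\le s\le s^*$. Its initial value $W(s_0)$ is zero if $i_0=\infty$, and is a multiple of $\Psi(L^{i_0}z)$ otherwise.

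\emph{The limit equation.} Dividing the equation for $u-U$ by $\eb M_n\ell_n^{-2}$, we obtain
$$
\frac{\ell_n^2}{t_n}\partial_s^2W_\eb+\partial_s(-\Delta W_\eb+a_\eb W_\eb)-t_n\Delta W_\eb+b_\eb W_\eb=-\frac{\ell_n^2\mathcal R}{\eb M_n},
$$
where $a_\eb=M_n^{-p}\int_0^1f(U+\theta w)\,d\theta$ and $b_\eb=M_n^{-q}\int_0^1g'(U+\theta w)\,d\theta$. Here $\ell_n^2/t_n=M_n^{q-2p}\to0$ and $t_n\to0$, and the right-hand side tends to zero in distributions by Lemma \ref{res}. By \eqref{fb}, the coefficients $a_\eb,b_\eb$ are locally uniformly bounded for $z\ne0$ and tend to zero off the shells. The rescaled set $\mathcal B$ has locally vanishing measure, and at good points the limits are read off from \eqref{f1} and \eqref{good}. Cells with index less than $n$ do not contribute, because $s\le S$. Thus, for $s_0<s<s^*$ and $z\ne0$, the function $W$ solves \eqref{model} with the coefficients
$$
\sum_{0\le i\le i_0}L^{2i}a(S^is,L^iz)\qquad\text{and}\qquad\sum_{0\le i\le i_0}S^iL^{2i}b(S^is,L^iz).
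$$
On the interval $[S^{-i},S^{1-i}]$, this is exactly the equation of Lemma \ref{amp} in the variables $(S^is,L^iz)$.

\emph{Identification of $W$.} Up to time $S^{-i}$ the coefficients vanish for $|z|>L^{-i}$. So $W(S^{-i})$ is harmonic there, like $W(s_0)$, and equals $e_i/|z|$ for some number $e_i$. In particular, $e_0=\zeta$. For $S^{-i}\le s\le\min\{S^{1-i},s^*\}$, consider the radial function $W(s)-W(S^{-i})$. Its Laplacian in $z\neq0$ is bounded and supported in the shells $L^{-i}K_j$, and the function itself is $O(|z|^{-2/p})$. Since $0<2/p<1$, it is constant near the origin and belongs to $\mathcal H$. Adding $e_iL^i\Psi(L^iz)$ to it, we obtain a solution in $\mathcal H$ of the rescaled equation \eqref{model}. By uniqueness,
\begin{equation}\label{inc}
W(s,z)-W(S^{-i},z)=e_iL^i\big(W_*(S^is,L^iz)-\Psi(L^iz)\big).
\end{equation}
It follows that $e_{i-1}=ke_i$ for $i\geq1$, so $e_i=k^{-i}\zeta$. The right-hand side of \eqref{inc} is then bounded by
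$$
C|e_i|L^i(L^i|z|)^{-2/p}=C|\zeta|(\Gamma S)^{-i}|z|^{-2/p}.
$$
If $i_0<\infty$, the same bound with $i=i_0$ holds for $W(s_0)=e_{i_0}L^{i_0}\Psi(L^{i_0}z)$. Summing over $i$ with $S^{-i}\le s$, we conclude that
\begin{equation}\label{Wb}
|W(s,z)|\le C_*|\zeta|\,s|z|^{-2/p}\le\tfrac12s|z|^{-2/p},\qquad s_0\le s\le s^*.
\end{equation}

\emph{The contradiction.} If $t^*<t_{n-1}$, then by continuity of $w$, equality holds in \eqref{H} at some point $(t^*,x^*)$. By \eqref{loc2}, $|x^*|/\ell_n$ stays in a compact subset of $(0,\infty)$. For small $\eb$ this contradicts \eqref{Wb} and the locally uniform convergence. So $t^*=t_{n-1}$ for small $\eb$, and \eqref{inc} with $i=0$ gives
$$
\zeta_{n-1}=\frac\lambda SW_\eb(S,z)\Big|_{|z|=L}\longrightarrow\frac\lambda S\cdot\frac{k\zeta}L=\Gamma\zeta.
$$
Hence \eqref{rec} also holds for small $\eb$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
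Fix a small $\eb$ as in Lemma \ref{step}. This fixes $n_0$, $f$, $g$ and the data \eqref{data}. For a given $N$, each $\zeta_n$ is a continuous function of $\eta$, because $u(t_n)$ is radial and depends continuously on $\eta$ in $H^1_0$.

We claim that for each $n_0\le n\le N$ there is a compact interval $I_n\subset[-\frac12,\frac12]$ such that $\zeta_n(I_n)=[-c_0,c_0]$ and \eqref{H} holds on $[t_N,t_n]$ for all $\eta\in I_n$. For $n=N$ this is clear, since $\zeta_N=(1-\ell_N)\eta$. If $I_n$ has been found and $n>n_0$, then Lemma \ref{step} and the intermediate value theorem give $\zeta_{n-1}(I_n)\supset[-c_0,c_0]$. So a subinterval of $I_n$ can serve as $I_{n-1}$.

Thus, for every $c\in[-c_0,c_0]$ and every $N$, there is a strong solution $u^N$ with $\zeta_{n_0}=c$. The perturbation \eqref{seed} tends to zero in $\E$ as $N\to\infty$, since
$$
\|\nabla w(t_N)\|^2+\|w(t_N)\|_{L^{q+2}}^{q+2}\le C\big(M_N^{2-p/2}+M_N^{q+2-3p/2}\big).
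$$
Therefore $\xi_{u^N}(t_N)\to\xi_0$ in $\E$. By Lemma \ref{comp}, a subsequence of $u^N(t_N+\cdot)$ converges to an approximable energy solution $u_c$ with data $\xi_0$. As $t_N\to0$, we have $u^N(t_{n_0})\rightharpoonup u_c(t_{n_0})$ in $H^1_0$. All the $U_n$ vanish on the sphere $|x|=\ell_{n_0}$, so
$$
u_c(t_{n_0},x)=c\,\eb t_{n_0}M_{n_0}\qquad\text{for }|x|=\ell_{n_0}.
$$
The solutions $u_c$, $|c|\le c_0$, are therefore distinct, and the theorem is proved.
\end{proof}

\begin{remark}
Inequalities \eqref{L} hold for all $p$ and $q$. So even when \eqref{dis} fails, every approximable solution is dissipative in the mean:
$$
\limsup_{T\to\infty}\frac1T\int_0^T\big(\|\Dt u\|^2+\|\nabla u\|^2+\|u\|_{L^{q+2}}^{q+2}\big)dt\le C(1+\|h\|^2).
$$
We also point out that the two parts of Theorem \ref{sharp} differ in scope. The second concerns all admissible nonlinearities. The first shows that the uniqueness range is optimal for the class \eqref{fg}, and it uses specially constructed $f$ and $g$. We do not know whether uniqueness holds in the gap $\frac23(q+2)<p<q$ for particular nonlinearities such as pure powers.
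\end{remark}

\end{document}
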